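\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ca}{\mathcal{A}}

\title{\sc a short proof that curve shortening flow\\ increases the modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\parskip 8pt
\parindent 0pt

\maketitle

\begin{abstract}
Sobnack and Topping proved that the modulus $h$ of an annulus whose boundary
moves by curve shortening flow, in a surface of Gauss curvature at least $K_0$,
satisfies $(\log h)'\geq K_0$. We give a simpler proof, including the case of
equality. By Pythagoras' theorem, the modulus agrees to first order in time with
the area measured using a fixed weight. One integration by parts does the rest.
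\end{abstract}

\section{Introduction}

A smooth family of embedded loops in a Riemannian surface $(M,g)$ moves by curve
shortening flow if its normal velocity is its geodesic curvature vector
$\vec\kappa$. The basic theory is due to Gage and Hamilton \cite{GH} and Grayson
\cite{Gr1,Gr2}. Suppose that two disjoint such loops bound a compact annulus
$\ca_t$. Write $\nu$ for the unit normal pointing out of $\ca_t$, and
$\vec\kappa=-\kappa\nu$. If $K$ denotes the Gauss curvature, then Gauss--Bonnet
gives
\begin{equation}\label{area}
\frac{d}{dt}\int_{\ca_t}d\mu=-\int_{\partial\ca_t}\kappa\,ds=\int_{\ca_t}K\,d\mu ,
\end{equation}
so a bound $K\geq K_0$ makes the logarithm of the area grow at rate at least
$K_0$.

The annulus is conformal to a cylinder $[0,h]\times S^1$, where $S^1=\R/\Z$, for
exactly one $h>0$, called its \textbf{modulus}. In work motivated by their
programme on delayed parabolic regularity \cite{ST1}, Sobnack and Topping
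\cite{ST2} discovered that the modulus obeys the same inequality as the area.

\begin{thm}[\cite{ST2}]\label{plane}
If two disjoint nested embedded loops in $\R^2$ move by curve shortening flow
for $t\in(0,T)$, then the annulus between them has strictly increasing modulus.
\end{thm}

They obtain this from their main theorem, which allows a curved ambient surface.

\begin{thm}[\cite{ST2}]\label{main}
Let $(M,g)$ be a Riemannian surface with $K\geq K_0\in\R$. For $t\in(0,T)$, let
$\ca_t\subset M$ be annuli, continuous in $t$ for the Hausdorff distance, whose
boundaries are two disjoint embedded loops moving by curve shortening flow. Then
the modulus $h(t)$ of $\ca_t$ is differentiable and
\begin{equation}\label{ineq}
\frac{d}{dt}\log h\geq K_0 .
\end{equation}
If equality holds at some time $t$, then $K_0=0$ and $\ca_t$ is isometric to a
rescaling of the flat cylinder $[0,h(t)]\times S^1$.
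\end{thm}

The proof in \cite{ST2} follows the capacity potential of $\ca_t$ through time.
It uses the smooth dependence of this harmonic function on its domain, and finds
its time derivative from a second Dirichlet problem. It then relates $\kappa$ to
the Hessian of the potential, applies the Bochner formula, and treats equality
with a Killing field. That proof is itself a simplification of one in Sobnack's
thesis \cite{So}.

In this note we replace the potential by the \emph{angle} around the annulus.
An angle has no boundary values to maintain, so it can be left fixed while the
boundary moves, and no solution of a PDE on $\ca_t$ has to be differentiated in
time. Its energy differs from the modulus by only $O(t^2)$. Theorem~\ref{main},
including the equality case, then comes from the computation \eqref{area} with a
weight inserted.

The tools are classical. The first inequality in Lemma~\ref{pyth} is a form of
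the length--area inequality (see \cite[Appendix B]{Mi}), and the second is an
instance of the hypercircle method of Prager and Synge \cite{PS}.
Formula \eqref{hadamard} is of Hadamard type and is equivalent to
\cite[Lemma 2.1]{ST2}. We prove all three below.

\section{The modulus as a weighted area}

We use uniformisation in the following standard form (see e.g.\ \cite{OPS}).
\emph{A compact oriented Riemannian annulus $\ca$ with smooth boundary admits an
orientation preserving diffeomorphism $(x,y):\ca\to[0,h]\times S^1$, smooth up to
the boundary, such that}
\begin{equation}\label{flat}
dx^2+dy^2=e^{2f}g\qquad\text{\emph{for some }}f\in C^\infty(\ca).
\end{equation}
We call $(x,y)$ \emph{cylinder coordinates}. In these coordinates,
\begin{equation}\label{basic}
{*dx}=dy,\qquad |dx|^2=|dy|^2=e^{2f},\qquad \int_\ca e^{2f}d\mu=h .
\end{equation}
Here and below, all norms and operators are those of $g$, and $\|\cdot\|$ is the
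$L^2$ norm over the annulus.

\begin{lem}\label{pyth}
Let $\ca$ be as above, with modulus $h$. Let $\theta:\ca\to S^1$ be smooth, of
degree $\pm1$ on a boundary circle, and let $v:\ca\to\R$ be smooth and constant
on each boundary circle. Then
$$0\leq\|d\theta\|^2-h\leq\|d\theta-{*dv}\|^2 .$$
\end{lem}

\begin{proof}
Take cylinder coordinates $(X,Y)$. After replacing them by $(h-X,-Y)$ if
necessary, $Y$ is homotopic to $\theta$. Thus $d\theta={*dX}+d\phi$ for a
real-valued function $\phi$, and
$$d\theta-{*dv}={*d(X-v)}+d\phi .$$
The two terms on the right are orthogonal in $L^2$. Indeed, $X-v$ is constant on
each boundary circle, so by Stokes' theorem their inner product is
$\int_{\partial\ca}(X-v)\,d\phi=0$. Hence
$$\|d\theta-{*dv}\|^2=\|d(X-v)\|^2+\|d\phi\|^2\geq\|d\phi\|^2 .$$
The same identity with $v=0$ reads $\|d\theta\|^2=h+\|d\phi\|^2$, and the lemma
follows.
\end{proof}

\begin{lem}\label{variation}
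Let $\ca_t\subset M$, for $|t|<\varepsilon$, be a Hausdorff continuous family of
annuli bounded by two smoothly varying disjoint embedded loops, which have
outward normal speed $V$ at $t=0$. Let $f$ be given by \eqref{flat} for $\ca_0$.
Then the modulus $h(t)$ is differentiable at $t=0$, and
\begin{equation}\label{hadamard}
h'(0)=\int_{\partial\ca_0}e^{2f}\,V\,ds .
\end{equation}
\end{lem}

\begin{proof}
Extend the cylinder coordinates $(x,y)$ of $\ca_0$ to smooth coordinates, not
necessarily conformal, on a neighbourhood of $\ca_0$. For small $|t|$ the two
loops are smooth graphs $x=a(y,t)$ and $x=b(y,t)$, with $a=0$ and $b=h(0)$ at
$t=0$. By Hausdorff continuity, $\ca_t$ is the region between them. The function
$$v_t:=h(0)\,\frac{x-a}{b-a}$$
is constant on each loop, and $v_0=x$. So the form $dy-{*dv_t}$, which is smooth
in $(x,y,t)$, vanishes on $\ca_0$ when $t=0$. Since $\ca_t$ lies within distance
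$O(|t|)$ of $\ca_0$, this form is $O(|t|)$ uniformly on $\ca_t$.
Lemma~\ref{pyth}, applied on $\ca_t$ with $\theta=y$ and $v=v_t$, now gives
$$h(t)=\int_{\ca_t}|dy|^2\,d\mu+O(t^2).$$
The integrand does not depend on $t$ and equals $e^{2f}$ on $\partial\ca_0$, so
\eqref{hadamard} follows.
\end{proof}

\section{The modulus under curve shortening flow}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a time, write $\ca$ for the annulus at that time, and take $f$ from
\eqref{flat}. The metric $e^{2f}g$ has Gauss curvature $e^{-2f}(K-\Delta f)$ and
boundary curvature $e^{-f}(\kappa+\partial_\nu f)$. Both vanish, because this
metric is that of a straight cylinder. That is,
\begin{equation}\label{neumann}
\Delta f=K\ \text{ in }\ca,\qquad \partial_\nu f=-\kappa\ \text{ on }\partial\ca .
\end{equation}
The boundary therefore moves with speed $V=-\kappa=\partial_\nu f$. By
Lemma~\ref{variation}, the divergence theorem and \eqref{basic},
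\begin{equation}\label{formula}
h'=\int_{\partial\ca}e^{2f}\,\partial_\nu f\,ds
=\int_\ca e^{2f}\big(K+2|\nabla f|^2\big)\,d\mu
\geq K_0\int_\ca e^{2f}d\mu=K_0h ,
\end{equation}
which is \eqref{ineq}. Equality forces $K\equiv K_0$ on $\ca$ and $f$ constant.
Then $K_0=\Delta f=0$, and \eqref{flat} says that $\ca$ is a rescaled flat
cylinder.
\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
Take $K_0=0$. Equality in \eqref{ineq} would make the boundary loops closed
geodesics, and $\R^2$ has none. So $h'>0$ at all times.
\end{proof}

\begin{rmk}
The capacity potential used in \cite{ST2} is $x/h$, and
$|\mathrm{Hess}\,x|^2=2e^{2f}|\nabla f|^2$. The expression for $h'$ in
\eqref{formula} is therefore equivalent to the one found there; only the
derivation differs. According to \cite{ST2}, the argument in \cite{So} works with
the conformal maps from the evolving annuli to cylinders. We have not seen that
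thesis, and its calculations on the cylinder may overlap with \eqref{neumann} and
\eqref{formula}. In the proof above, Lemma~\ref{pyth} removes any need to know
how those maps depend on time.
\end{rmk}

\end{document}
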